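# Laws of the iterated logarithm for return probabilities on critical looptrees and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Stefánsson proved that the infinite critical looptree has spectral dimension $2\alpha/(\alpha+1)$ when the offspring law is attracted to a stable law of index $\alpha\in(1,2]$. We determine the exact almost sure upper and lower envelopes of the return probability $q_n$ at time $2n$. For pure power tails or finite variance, $n^{\alpha/(\alpha+1)}q_n$ has upper envelope $c_+(\log\log n)^{(\alpha-1)/(\alpha+1)}$ and lower envelope $c_-(\log\log n)^{-1}$, with deterministic $c_\pm\in(0,\infty)$. We also find the order of all moments of $q_n$ for every critical offspring law, and characterize the laws for which the spectral dimension exists. The method gives the sharp exponents $1/3$ and $-1$ for Kesten's tree with finite variance.

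## 1. Introduction

### 1.1 The model

Let $\xi$ have law $(\pi_k)_{k\ge0}$, with $\mathbb E\xi=1$ and $\pi_1<1$. Let $\mathbb P(\hat\xi=k)=k\pi_k$.

The *looptree* of a locally finite plane tree has the same vertices as the tree. Each vertex with $k\ge1$ children forms, with these children in their order, a cycle of length $k+1$ (a double edge if $k=1$). All degrees are at most 4. Genealogical terms refer to the underlying tree.

A *bush* $T$ is the looptree of a Galton–Watson tree with offspring law $\pi$. To form a *bead*, choose a pair $(k,j)$, $1\le j\le k$, with probability $\pi_k$, and take the cycle of a vertex with $k$ children. The parent is the *entrance* and the $j$th child is the *exit*. The other children are called *open*, and each is the root of an independent bush.

Take independent beads $\omega_1,\omega_2,\dots$ and identify the exit $x_i$ of $\omega_i$ with the entrance of $\omega_{i+1}$. The result is the infinite looptree $\mathcal L$ of [BS], rooted at the entrance $o=x_0$ of $\omega_1$. Its underlying tree is Kesten's tree $\mathcal T$ [K]. We study
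$$q_n=p^{\mathcal L}_{2n}(o,o),$$
the return probability of simple random walk given $\mathcal L$. By the spectral theorem, $q_n$ is nonincreasing.

Define
$$\psi(s)=\mathbb E(1-s)^\xi-1+s,\qquad v(r)=\frac1{\psi(1/r)}\quad(r\ge1),$$
and put $v(r)=rv(1)$ for $0<r<1$. Let $\rho(t)$ solve $\rho\,v(\rho)=t$, and set
$$h(t)=\frac1{v(\rho(t))}=\frac{\rho(t)}t,\qquad H(t,K)=\frac{h(t/K^2)}K,\qquad \ell_n=\log\log n .$$
In the *stable case*, where $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$, the function $v$ is regularly varying with index $\alpha$ [BS, Section 3].

Constants $c,C\in(0,\infty)$ depend only on $\pi$ and may change from line to line. The symbol $\asymp$ denotes comparability up to such constants.

### 1.2 Previous results

**Discrete looptrees.** In the stable case, Björnberg and Stefánsson [BS] proved that $\mathbb Eq_n\asymp h(n)$ and that, for some $\beta$, almost surely
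$$(\log n)^{-\beta}\le q_n/h(n)\le(\log n)^\beta\quad\text{for large }n.$$
Their main theorem, $d_s=2\alpha/(\alpha+1)$, follows. For $\alpha\in(1,2)$, Archer obtained the scaling limit of the walk [A2] and extended the bounds with logarithmic errors to decorated trees [A3].

**Continuum looptrees.** The finest fluctuation results I know concern the heat kernel at a typical point of the compact stable looptree, as $t\downarrow0$. Write $\ell=\log\log(1/t)$. Archer [A1] proved that $t^{\alpha/(\alpha+1)}p_t(x,x)$ is

- $O(\ell^{\alpha/(\alpha+1)})$;
- at least of order $\ell^{(\alpha-1-\varepsilon)/(\alpha+1)}$ along a sequence of times;
- at most of order $\ell^{-1/(\alpha+1)}$ along another sequence.

She notes that a log-logarithmic lower bound is missing, and anticipates log-logarithmic bounds for the discrete model.

**Kesten's tree.** For binomial offspring, Barlow and Kumagai [BK] proved that the continuous-time heat kernel eventually satisfies
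$$c(\log\log t)^{-17}\le t^{2/3}p_t(o,o)\le C(\log\log t)^3,$$
and that $\liminf(\log\log t)^{1/6}t^{2/3}p_t(o,o)<\infty$. Fujii and Kumagai [FK] obtained spectral dimension $4/3$ for all laws of finite variance. Shiraishi and Watanabe [SW, Section 5] point out that the critical log-logarithmic exponent was unknown even for critical Galton–Watson trees. See [ACK] for a survey and [FHK] for recent general criteria for the occurrence of fluctuations.

### 1.3 New results

**Theorem A (all critical laws).** For all $n\ge1$ and $K\ge1$,
$$\mathbb P\big(q_n>C\,H(n,K)\big)\le Ce^{-K},\tag{1}$$
$$\mathbb P\big(q_n<c\,h(n)/K\big)\le Ce^{-K}.\tag{2}$$
Consequently $\mathbb Eq_n^\gamma\asymp h(n)^\gamma$ for every real $\gamma$, with constants depending also on $\gamma$.

The quenched spectral dimension $\lim(-2\log q_n/\log n)$ exists almost surely if and only if
$$\alpha:=2-\lim_{r\to\infty}\frac{\log\mathbb E[\xi(\xi\wedge r)]}{\log r}$$
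exists. It then equals $2\alpha/(\alpha+1)$. The same holds for the annealed spectral dimension, defined using $\mathbb Eq_n$.

For example, a critical law whose tail is regularly varying with index $-1$ gives $d_s=1$. The spectral dimension can also fail to exist (Section 4.4).

**Theorem B (exact envelopes).**

(a) For every critical law there is a deterministic $c_+\in(0,\infty)$ such that
$$\limsup_{n\to\infty}\frac{q_n}{H(n,\ell_n)}=c_+\quad\text{a.s.}$$

(b) Suppose that
$$\text{for some }\beta>1,\quad v(\beta r)\ge2\beta\,v(r)\quad\text{for all large }r.\tag{G}$$
Then there is a deterministic $c_-\in(0,\infty)$ such that
$$\liminf_{n\to\infty}\frac{\ell_n\,q_n}{h(n)}=c_-\quad\text{a.s.}$$

Condition (G) holds throughout the stable case, so both parts cover every law in the main theorem of [BS]. Suppose in particular that $\mathbb P(\xi>x)\sim cx^{-\alpha}$ with $1<\alpha<2$, or that $\xi$ has finite variance and $\alpha=2$. Then $v(r)\sim c'r^\alpha$, and
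$$\limsup_{n\to\infty}\frac{n^{\alpha/(\alpha+1)}q_n}{(\log\log n)^{(\alpha-1)/(\alpha+1)}}\qquad\text{and}\qquad\liminf_{n\to\infty}\ n^{\alpha/(\alpha+1)}(\log\log n)\,q_n$$
are almost surely deterministic, positive and finite.

**Theorem C (Kesten's tree).** Suppose $\mathbb E\xi^2<\infty$, and put $\bar q_n=p_{2n}^{\mathcal T}(o,o)/\deg_{\mathcal T}(o)$. Then
$$\limsup_{n\to\infty}\frac{n^{2/3}\bar q_n}{(\log\log n)^{1/3}}\qquad\text{and}\qquad\liminf_{n\to\infty}\ n^{2/3}(\log\log n)\,\bar q_n$$
are almost surely deterministic, positive and finite.

We do not compute the constants, and we do not determine the exact lower envelope when (G) fails.

The lower envelope requires two new arguments. To prove (2), we glue local approximate subsolutions along a random stopping set whose size has an exponential tail (Section 4). To show that (2) is sharp, we build about $K$ parallel branches at probability cost $e^{-CK}$ (Section 6). These reduce the return probability by a factor $K$, whereas the usual argument from a ball of $K$ times the typical volume gains only $K^{1/(\alpha+1)}$.

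## 2. An analytic lemma

Let $G$ be a connected, locally finite graph, with multiple edges allowed. Let $P$ be its transition operator, $\Delta=P-I$, and $B(x,R)$ the closed ball for the graph distance $d$. Write
$$\|u\|^2=\sum_x\deg(x)u(x)^2,\qquad\mathcal E(u)=\sum_{\text{edges }xy}(u(x)-u(y))^2=\langle u,-\Delta u\rangle .$$
Both quantities are additive over decompositions of $G$ into edge-disjoint subgraphs. For $\lambda>0$ let
$$g_\lambda(x)=\sup\{u(x)^2:\mathcal E(u)+\lambda\|u\|^2\le1\}=\frac1{\deg x}\sum_{i\ge0}\frac{p_i(x,x)}{(1+\lambda)^{i+1}}.$$
The equality is the variational formula for $(\lambda-\Delta)^{-1}$. For a graph with no edges, $g_\lambda=\infty$.

**Lemma 2.1.** Suppose $G$ has at least one edge.

(a) $g_\lambda(x)\le R+1/(\lambda|B(x,R)|)$ for every $R>0$.

(b) $p_{2n}(x,x)/\deg x\le e^2g_{1/n}(x)/n$.

(c) If $\phi(x)=1$ and $\Delta\phi\ge-1/(2n)$ everywhere, then $p_{2n}(x,x)/\deg x\ge1/(4\|\phi\|^2)$.

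(d) Let $\chi:G\to[0,1]$ have finite support. There is $\phi:G\to[0,1]$ with
$$\|\phi\|\le\|\chi\|,\qquad\Delta\phi\ge-\lambda,\qquad|\phi(y)-\chi(y)|^2\le g_\lambda(y)\mathcal E(\chi)\quad\text{for all }y.$$
In particular, if $\chi(x)=1$ and $g_\lambda(x)\mathcal E(\chi)\le1/4$, then $\tilde\phi=\phi/\phi(x)$ satisfies $\tilde\phi(x)=1$, $\Delta\tilde\phi\ge-2\lambda$ and $\|\tilde\phi\|^2\le4\|\chi\|^2$.

(e) Let $G_1,\dots,G_l$ be edge-disjoint connected subgraphs, with vertices $y_i\in G_i$ such that $g_\lambda^{G_i}(y_i)\le\gamma$. Suppose each $y_i$ is joined to $x$ by a path of length at most $R$ that uses no edge of these subgraphs. Then $g_\lambda(x)\le R+\gamma/l$.

Parts (a) and (b) are a form of the standard volume bound; compare [BK, Theorem 4.1].

*Proof.* (a) Some $y\in B=B(x,R)$ has $u(y)^2\le\|u\|^2/|B|$. Hence $|u(x)|\le\sqrt{R\mathcal E(u)}+\|u\|/\sqrt{|B|}$. Apply Cauchy–Schwarz.

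(b) In the series for $g_{1/n}$, keep the terms $i=0,2,\dots,2n-2$. Each is at least $e^{-2}p_{2n}(x,x)$.

(c) We have $P^n\phi(x)=1+\sum_{i<n}P^i\Delta\phi(x)\ge1/2$. Cauchy–Schwarz and reversibility give $(P^n\phi(x))^2\le\|\phi\|^2p_{2n}(x,x)/\deg x$.

(d) Take $\phi=\lambda(\lambda-\Delta)^{-1}\chi$. This is a convex combination of the functions $P^i\chi$, and $\Delta\phi=\lambda(\phi-\chi)\ge-\lambda$. By the spectral theorem, $u=\chi-\phi$ satisfies
$$\mathcal E(u)+\lambda\|u\|^2=\langle\chi,\Delta^2(\lambda-\Delta)^{-1}\chi\rangle\le\mathcal E(\chi).$$
Now use the definition of $g_\lambda(y)$.

(e) Let $Q_i$ be the contribution of $G_i$ to $\mathcal E(u)+\lambda\|u\|^2$, and $Q_0$ that of the remaining edges. For each $i$ we have $|u(x)|\le\sqrt{RQ_0}+\sqrt{\gamma Q_i}$. Averaging over $i$ and applying Cauchy–Schwarz gives $u(x)^2\le(R+\gamma/l)\sum_{i=0}^lQ_i$. ∎

## 3. Geometric estimates and the upper tail

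### 3.1 Scale functions

The derivative $\psi'(s)=1-\mathbb E(1-s)^{\hat\xi-1}$ is increasing and concave, and vanishes at 0. Hence $s\psi'(s)/2\le\psi(s)\le s\psi'(s)$. So $\psi(s)/s$ is nondecreasing, $\psi(s)/s^2$ is nonincreasing, and $\pi_0s^2\le\psi(s)\le s$. For $\beta\ge1$ it follows that
$$v(r)\ge r,\qquad\beta v(r)\le v(\beta r)\le\beta^2v(r),\qquad\beta^{1/3}\rho(t)\le\rho(\beta t)\le\beta^{1/2}\rho(t).\tag{3}$$
In particular,
$$h(n)\ge cn^{-2/3},\qquad h(t)\le H(t,K)\le K^{1/3}h(t)\quad(K\ge1).\tag{4}$$
Also, $h$ and $H$ change by bounded factors when their arguments do.

Put $\mu(r)=\mathbb E[\hat\xi\wedge r]=\mathbb E[\xi(\xi\wedge r)]$. For $r\ge1$ we have $r\psi'(1/r)\asymp\mathbb E[(\hat\xi-1)\wedge r]$. The last expectation is at least $1-\pi_1$ and lies between $\mu(r)-1$ and $\mu(r)$. Therefore
$$\mu(r)\asymp r^2/v(r)\qquad(r\ge1).\tag{5}$$

### 3.2 Bushes

Let $|T|$ be the number of vertices of $T$, and $\operatorname{ht}(T)$ the largest distance from its root.

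Explore the underlying tree depth first, using a stack that initially contains the root. At each step, remove the top vertex and add its children, with the leftmost on top. The stack size $S_i$ is a random walk with steps distributed as $\xi-1$, started at 1 and stopped at 0. At any stopping time, the bushes rooted at the vertices in the stack are conditionally independent copies of $T$.

The vertices below $y$ in the stack are the right siblings of $y$ and of its ancestors. Going around each cycle on the right gives
$$d(\text{root},y)\le\operatorname{gen}(y)+\#\{\text{vertices below }y\text{ in the stack}\},\tag{6}$$
where $\operatorname{gen}(y)$ is the generation of $y$.

Part (a) of each of the next two lemmas is from [BS], as is the use of the Laplace transform of $|T|$ to bound volumes. We include the short proofs.

**Lemma 3.1.** There is $C_0$ such that, for $r>0$ and $s\ge2$:

(a) $\mathbb P(\operatorname{ht}(T)>r)\le C_0/r$.

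(b) $\mathbb E[|T|\wedge v(s)]\le Cv(s)/s$.

(c) For independent bushes $T_1,\dots,T_b$,
$$\mathbb P\Big(\sum_{i=1}^b|T_i|\mathbf 1_{\{\operatorname{ht}(T_i)\le2C_0s\}}\le\frac{b\,v(s)}{8s}\Big)\le e^{-b/(4s)}.$$

*Proof.* The probability $u_i$ that the tree reaches generation $i$ satisfies $u_{i+1}=u_i-\psi(u_i)\le u_i-\pi_0u_i^2$. Hence
$$u_i\le1/(\pi_0i).\tag{7}$$
Since $S$ is a nonnegative martingale, $\mathbb P(\max S\ge x)\le1/x$. Together with (6), these bounds prove (a).

Choose $\theta$ with $\mathbb Ee^{-\theta|T|}=1-1/s$. The branching property gives
$$e^\theta=1+\frac{\psi(1/s)}{1-1/s},\qquad\text{so}\qquad\frac1{2v(s)}\le\theta\le\frac2{v(s)}.$$
Thus $1-e^{-\theta x}\ge c(x\wedge v(s))/v(s)$, which proves (b).

By (a), each summand $X$ in (c) satisfies $\mathbb Ee^{-\theta X}\le1-1/(2s)$. Markov's inequality bounds the probability in (c) by $\exp(b/(4s)-b/(2s))$. ∎

Since $T$ is a single vertex with probability $\pi_0>0$, parts (a) and (b) also give
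$$\mathbb P(\operatorname{ht}(T)\le r)\ge e^{-C/r}\quad(r\ge1),\qquad\mathbb P(|T|\le v(s))\ge e^{-C/s}\quad(s\ge2).\tag{8}$$

### 3.3 The chain

The *chain* is the union of the cycles of the beads $\omega_i$, without their bushes. Let $a(R)$ be the number of its vertices in $B(o,R)$.

**Lemma 3.2.** There are constants $A_0,A,c_0>0$ such that:

(a) $\mathbb Ea(R)\le A_0R$ for $R\ge1$.

(b) With probability at least $1-Ce^{-c_0R}$, the ball $B(o,R)$ contains at least $c_0R$ open vertices of the chain.

(c) If $r\ge1$ and $w=\lceil Av(r)/r\rceil$, then $\mathbb P(d(x_0,x_w)\le r)\le1/4$.

*Proof.* Let $(k_i,j_i)$ be the parameters of $\omega_i$, and put
$$Y_i=d(x_{i-1},x_i)=j_i\wedge(k_i+1-j_i).$$
Given $k_i$, we have $Y_i\ge k_i/4$ with probability at least $1/2$. So $\mathbb E[Y_i\wedge R]\ge\mu(R)/8$.

(a) Let $\sigma$ be the first $i$ with $d(o,x_i)\ge R$. Since $\sum_{i\le\sigma}(Y_i\wedge R)\le2R$, Wald's identity gives $\mathbb E\sigma\le16R/\mu(R)$. Also $a(R)\le1+2\sum_{i\le\sigma}(k_i\wedge R)$. A second use of Wald's identity gives $\mathbb Ea(R)\le1+32R$.

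(b) Let $m=\lfloor R/2\rfloor$. We claim that the ball contains at least $\#\{i\le m:k_i\ge2\}$ open vertices. This is clear if it contains the first $m$ cycles. Otherwise it contains at least $2m+1$ vertices of these cycles, of which at most $m+1$ are not open. This proves the claim. The lower bound has law $\mathrm{Bin}(m,1-\pi_1)$, so Chernoff's bound gives (b).

(c) By (5), $\mathbb Ee^{-Y_i/r}\le1-\mu(r)/(16r)\le e^{-cr/v(r)}$. The probability in question is therefore at most $e^{1-cA}$. Take $A$ large. ∎

**Lemma 3.3.** There is $C_1\ge1$ such that, for all $K\ge1$ and $s>0$,
$$\mathbb P\big(|B(o,C_1Ks)|<Kv(s)\big)\le Ce^{-K}.$$

*Proof.* If $s\le2$, then $v(s)\le Cs$, and the claim follows from $|B(o,R)|\ge R$.

Let $s>2$ and $b=\lceil8Ks\rceil$. If $C_1$ is large, Lemma 3.2(b) provides $b$ open vertices within distance $C_1Ks/2$, except with probability $Ce^{-K}$. If also $C_1\ge4C_0$, those of their bushes with height at most $2C_0s$ lie in $B(o,C_1Ks)$. Apply Lemma 3.1(c), conditionally on the chain. ∎

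**Proof of (1).** Let $s=\rho(n/K^2)$. Then $n=K^2sv(s)$ and $H(n,K)=Ks/n$. Outside the event in Lemma 3.3, Lemma 2.1(a) gives $g_{1/n}(o)\le(C_1+1)Ks$. Apply Lemma 2.1(b). ∎

We will use the following cutoff function twice. Let $\bar x$ be the chain vertex closest to $x$. For $R\ge2$ put
$$\chi_R(x)=\big(1-2d(o,\bar x)/R\big)_+,\qquad W(R)=\#\{x:d(o,\bar x)\le R\}.$$
The function $\chi_R$ is constant on each bush attached to the chain. Since degrees are at most 4,
$$\mathcal E(\chi_R)\le16\,a(R)/R^2,\qquad\|\chi_R\|^2\le4W(R).\tag{9}$$

## 4. The lower tail

Fix an integer $r\ge r_0$ and put
$$\lambda=\frac{\Lambda}{rv(r)},\qquad w=\lceil Av(r)/r\rceil\le(A+1)\frac{v(r)}r.$$
The constants $r_0$ and $\Lambda$ are chosen in Lemma 4.1.

Call a function $\phi$ on a graph *admissible* if
$$\sum_{y\sim x}(\phi(y)-\phi(x))\ge-2\lambda\deg(x)\quad\text{for every }x,$$
where neighbours are counted with multiplicity. Constants are admissible. If a graph is an edge-disjoint union of subgraphs and $\phi$ is admissible on each, then it is admissible on the union.

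For a looptree $L$, finite or infinite, define
$$M(L)=\inf\{\|\phi\|^2:\phi\text{ admissible on }L,\ \phi(\text{root})=1\}.$$
By Lemma 2.1(c),
$$\frac{q_n}{\deg o}\ge\frac1{4M(\mathcal L)}\qquad\text{whenever }4\Lambda n\le rv(r).\tag{10}$$
We will show that $M(\mathcal L)/v(r)$ has an exponential tail, uniformly in $r$.

### 4.1 Good vertices and barriers

Let $L_u$ be the looptree formed by $u$ and its descendants. Call $u$ *good* if
$$M(L_u)\le16\,|B_{L_u}(u,r)|.$$

Given finite looptrees $T_1,\dots,T_r$, form a graph $J$ from a path $z_0,\dots,z_r$ by attaching $T_i$ at $z_i$ for $1\le i\le r$. Call $(T_1,\dots,T_r)$ a *barrier* if each $T_i$ has height at most $r$ and there is an admissible $\phi:J\to[0,2]$ with $\phi(z_0)=1$ and $\phi(z_r)=0$.

Good vertices will cut off long ancestral lines, and barriers will cut off long cycles.

**Lemma 4.1.** There are constants $\eta\in(0,1)$, $\Lambda$ and $r_0$ such that, for every integer $r\ge r_0$:

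(a) A sequence of $r$ independent bushes is a barrier with probability at least $\eta$.

(b) There is a set $\mathcal G$ of sequences of $w$ beads such that $\mathbb P((\omega_1,\dots,\omega_w)\in\mathcal G)\ge\eta$, with the following property. If a sequence in $\mathcal G$ is concatenated and any looptree is attached at its last exit $x_w$, then $d(x_0,x_w)>r$ and $x_0$ is good.

*Proof.* (a) By (8), all the heights are at most $r$ with probability at least some constant $2\eta_1>0$.

Apply Lemma 3.1(c), with $s=\varepsilon r$, to the first $\lfloor r/64\rfloor$ bushes and to the last $\lfloor r/64\rfloor$ bushes. Choose $\varepsilon$ small and then $r_0$ large. Using (3), we find that, except with probability $\eta_1$, both $B_J(z_0,r/32)$ and $B_J(z_r,r/32)$ have at least $cv(r)$ vertices. For large $\Lambda$, Lemma 2.1(a) then gives
$$g^J_\lambda(z_0),\ g^J_\lambda(z_r)\le r/32+r/(c\Lambda)\le r/16.$$

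Let $\chi(z_0)=1$ and $\chi=1-i/r$ on $T_i$, so that $\mathcal E(\chi)=1/r$. The function $\phi$ from Lemma 2.1(d) has $\phi(z_0)\ge3/4$ and $\phi(z_r)\le1/4$.

We also have $\Delta(\phi-\frac14)_+\ge-\lambda$. Indeed, the left side is at least $\Delta\phi$ where $\phi>1/4$, and it is nonnegative elsewhere. Therefore $(\phi-\frac14)_+/(\phi(z_0)-\frac14)$ has the properties required of a barrier. All these conditions hold together with probability at least $\eta_1$.

(b) By Lemma 3.2, with probability at least $1/2$,
$$d(x_0,x_w)>r\quad\text{and}\quad a(r)\le4A_0r.$$
Require also that all bushes attached to the chain within distance $r$ of $o$ have height at most $r/2$. By (8), these three conditions hold with probability at least some constant $2\eta_2>0$. They imply that $\chi_r$ is supported in $B(o,r-1)$ and that
$$\mathcal E(\chi_r)\le64A_0/r,\qquad\|\chi_r\|^2\le4|B(o,r)|.\tag{11}$$

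Put $\varepsilon'=1/(512A_0)$. Apply Lemma 3.3 with a large constant $K$ and $s=\varepsilon'r/(C_1K)$. By (3), a fourth condition $|B(o,\varepsilon'r)|\ge cv(r)$ fails with probability at most $\eta_2$. For large $\Lambda$, this condition implies $g_\lambda(o)\le2\varepsilon'r$.

Let $\mathcal G$ be the event that all four conditions hold. Because $d(x_0,x_w)>r$, it depends only on the first $w$ beads, and the estimates above hold whatever is attached at $x_w$ (extend $\chi_r$ by zero). On $\mathcal G$ we have $g_\lambda(o)\mathcal E(\chi_r)\le1/4$. Lemma 2.1(d) and (11) show that $o$ is good. Take $\eta=\eta_1\wedge\eta_2$. ∎

### 4.2 A deterministic bound

Let $u$ have children $u_1,\dots,u_k$. Call $u_i$ *screened* if both of the following hold:

- some $r$ consecutive members of $L_{u_1},\dots,L_{u_{i-1}}$, read from left to right, form a barrier;
- some $r$ consecutive members of $L_{u_{i+1}},\dots,L_{u_k}$, read from right to left, form a barrier.

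The root of a looptree is never screened in that looptree. Call a vertex $x$ of $L$ *kept* if neither $x$ nor any ancestor is screened, and $x$ has no good ancestor at distance greater than $r$. Let $N(L)$ be the number of kept vertices. Two facts follow from the definitions.

1. If $x\in L_u$ is kept in $L$, then it is kept in $L_u$.
2. All vertices within distance $r$ of the root are kept, because a screened vertex is at distance greater than $r$ from its parent.

**Lemma 4.2.** If $N(L)<\infty$, then $M(L)\le32(N(L)-1)$.

*Proof.* We use induction on $N=N(L)$. If $N=1$, then $L$ is a single vertex and $M(L)=0$. If $N\ge2$ and the root is good, fact 2 gives $M(L)\le16N\le32(N-1)$.

Suppose that $N\ge2$ and the root is not good. Let $L_1,\dots,L_k$ be the looptrees of its children. Let $U$ index the unscreened children. Then $U\ne\emptyset$ and
$$N-1=\sum_{i\in U}N(L_i).$$

If no child is screened, put $\phi=1$ on the root cycle and use a near-minimizer for $M(L_i)$ on each $L_i$.

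Otherwise, let $i_-$ be the smallest right endpoint of a left-to-right barrier, and $i_+$ the largest left endpoint of a right-to-left barrier. The screened children are exactly those with $i_-<i<i_+$. In particular, the graphs $J$ of these two barriers are edge-disjoint. Define $\phi$ as follows.

- On each of the two graphs $J$, use its barrier function.
- On the arc between children $i_-$ and $i_+$, and on the looptrees of the screened children, put $\phi=0$.
- On the rest of the root cycle put $\phi=1$. On each remaining $L_i$ use a near-minimizer for $M(L_i)$.

In both cases the definitions agree at shared vertices, so $\phi$ is admissible, and it equals 1 at the root.

The root cycle contributes at most $2+8|U|$ to $\|\phi\|^2$. A looptree $L_i$ belonging to one of the two barriers has $N(L_i)=|L_i|$, by fact 2, and has at most $2(|L_i|-1)$ edges. It therefore contributes at most $16(N(L_i)-1)$. The induction hypothesis applies to the other $L_i$ with $i\in U$. Thus
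$$M(L)\le2+8|U|+32\sum_{i\in U}(N(L_i)-1)\le32(N-1).\qquad∎$$

### 4.3 An exponential moment

**Proposition 4.3.** Uniformly in $r\ge r_0$, we have $\mathbb E\exp(cN(\mathcal L)/v(r))\le C$.

*Proof.* Let $\delta\in(0,1)$ be a small constant, fixed below, and put
$$\theta=\frac{\delta\eta}{8(A+1)v(r)}.$$
We prove by induction on $m\ge0$ that
$$\mathbb Ee^{\theta(N(T)\wedge m)}\le1+\delta/r.\tag{12}$$
The case $m=0$ is trivial. Assume (12) for some $m$.

*Step 1: one bead.* Condition on the parameters $(k,j)$ of a bead, and examine its $k$ children in rounds. Round $d$ examines those among the first $dr$ and last $dr$ children that have not yet been examined.

Call round $d$ *successful* if $2dr\le k$, the round does not examine the exit, and its two groups of $r$ bushes both form barriers when read away from the entrance. Stop after the first successful round, or when all children have been examined. Let $D$ be the number of rounds. Whatever is attached at the exit, every child left unexamined is screened.

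Let $\Pi_d$ be the product of $e^{\theta(N(T_y)\wedge m)}$ over the open vertices $y$ in rounds $1,\dots,d$, where $T_y$ is the bush at $y$. Set $\Pi_0=1$.

Different rounds involve independent bushes. By (12), the factor $X\ge1$ contributed by one round has mean at most $e^{\delta(k\wedge2r)/r}\le e^{2\delta}$. A round with $2r$ children that avoids the exit succeeds with probability at least $\eta^2$. For such a round,
$$\mathbb E[X;\text{failure}]\le\mathbb EX-\mathbb P(\text{success})\le e^{2\delta}-\eta^2.$$
Require $e^{2\delta}\le1+\eta^2/2$. On $\{D>d\}$ the first $d$ rounds each have $2r$ children and fail, and at most one contains the exit. So
$$\mathbb E[\Pi_d;D>d]\le2(1-\eta^2/2)^{d-1}\qquad(d\ge1).$$
It follows that
$$\mathbb E\Pi_D-1=\sum_{d\ge0}\mathbb E[\Pi_{d+1}-\Pi_d;D>d]\le\big(e^{\delta(k\wedge2r)/r}-1\big)\sum_{d\ge0}\mathbb E[\Pi_d;D>d]\le C\delta\,\frac{k\wedge r}r.\tag{13}$$
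Here $C$ does not depend on $\delta$, $m$ or $r$.

*Step 2: a block of beads.* Give a bead $\omega$ the weight $Z(\omega)=e^\theta\Pi_D\ge1$, and write $Z_i=Z(\omega_i)$. Averaging (13) over $(k,j)$ and using (5) gives
$$(\mathbb EZ_1)^w\le\exp\big(\theta w+C\delta w\mu(r)/r\big)\le e^{C'\delta}.$$
Fix $\delta$, independently of $m$ and $r$, so that the right side is at most $1+\eta/2$. Since the weights are at least 1, Lemma 4.1(b) gives
$$\mathbb E[Z_1\cdots Z_w]\le2,\qquad\mathbb E\big[Z_1\cdots Z_w;(\omega_1,\dots,\omega_w)\notin\mathcal G\big]\le1-\eta/2.\tag{14}$$

*Step 3: the induction step.* Let $I(x)$ be the number of kept vertices of $T$ that precede $x$ in depth-first order. Summing a geometric series gives
$$e^{\theta(N(T)\wedge(m+1))}-1=(e^\theta-1)\sum_{x\text{ kept},\ I(x)\le m}e^{\theta I(x)}.\tag{15}$$

If $x$ has generation $l$, deleting its strict descendants leaves a sequence of beads $\omega_1(x),\dots,\omega_l(x)$ along its ancestral line. Since a bead has parameters $(k,j)$ with probability $\pi_k$, we have the usual many-to-one identity (see [LPP]): for $\Phi\ge0$,
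$$\mathbb E\sum_{\operatorname{gen}(x)=l}\Phi(\omega_1(x),\dots,\omega_l(x))=\mathbb E\Phi(\omega_1,\dots,\omega_l).\tag{16}$$

Consider a vertex $x$ of generation $l$ that contributes to (15). Each vertex preceding it is either one of its $l$ ancestors or lies in a bush $T_y$ of one of these beads. Such a bush contributes at most $N(T_y)\wedge m$ to $I(x)$, by fact 1. It contributes nothing if $y$ is unexamined. Hence
$$e^{\theta I(x)}\le\prod_{i\le l}Z(\omega_i(x)).$$

Split these $l$ beads into $\lfloor l/w\rfloor$ consecutive blocks of length $w$ and a remainder. No complete block belongs to $\mathcal G$. Otherwise its first entrance would be a good ancestor of $x$ at distance greater than $r$.

By (14) and (16), the expectation of (15) is therefore at most
$$2\theta\sum_{l\ge0}2(1-\eta/2)^{\lfloor l/w\rfloor}=\frac{8\theta w}\eta\le\frac\delta r.$$
This proves (12) for $m+1$.

*Step 4: the infinite looptree.* By monotone convergence, (12) holds with $m=\infty$. Hence so does (14). Split $\omega_1,\omega_2,\dots$ into blocks of length $w$, and let $\sigma$ be the index of the first block in $\mathcal G$. Neither $x_{\sigma w}$ nor any of its descendants is kept. As in Step 3, $e^{\theta N(\mathcal L)}\le\prod_{i\le\sigma w}Z_i$. Thus
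$$\mathbb Ee^{\theta N(\mathcal L)}\le\sum_{i\ge1}2(1-\eta/2)^{i-1}=4/\eta.\qquad∎$$

### 4.4 End of the proof of Theorem A

Take $r=r_0\vee\lceil\rho(4\Lambda n)\rceil$, so that $v(r)\le C/h(n)$ by (3). By (10) and Lemma 4.2, $1/q_n\le CN(\mathcal L)$. Proposition 4.3 now gives (2).

By (1), (2) and (4), each positive or negative moment of $q_n/h(n)$ is bounded uniformly in $n$. The matching lower bounds follow from $\mathbb EX\ge1/\mathbb EX^{-1}$.

Apply (1) and (2) with $n=2^i$ and $K=2\log i$. Borel–Cantelli and the monotonicity of $q_n$ show that almost surely
$$c\,h(n)/\ell_n\le q_n\le C\,H(n,\ell_n)\quad\text{for all large }n.\tag{17}$$
Thus both $\log q_n$ and $\log\mathbb Eq_n$ equal $\log h(n)+o(\log n)$. At $t=rv(r)$ we have
$$-\frac{2\log h(t)}{\log t}=\frac{2\log v(r)}{\log r+\log v(r)}.$$
Together with (5), this proves the assertions about spectral dimension. ∎

**Example.** Let $b_i=2^{i!}$. Put $\mathbb P(\hat\xi=b_{2i})=1/b_{2i-1}$ for $i\ge1$, with the remaining mass at 1. This determines a critical law $\pi$. We have $\mu(b_{2i})\ge b_{2i}/b_{2i-1}$ and $\mu(b_{2i+1})\le b_{2i}+2$. So $-2\log q_n/\log n$ almost surely has lower limit 1 and upper limit $4/3$.

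## 5. Exceptionally large return probabilities

**Proposition 5.1.** For every critical law, $\limsup q_n/H(n,\ell_n)>0$ with positive probability.

We produce regions of small volume by conditioning all nearby bushes to be small, as in [BK, Lemma 2.4 and Proposition 2.8].

*Proof.* For large $i$ put
$$n_i=\lceil e^{i^2}\rceil,\qquad K_i=2\log i,\qquad s_i=\rho(n_i/K_i^2).$$
Then $H(n_i,\ell_{n_i})\asymp1/(K_iv(s_i))$, and $s_i/s_{i-1}\ge ce^{2i/3}$ by (3). Lemma 3.3, Borel–Cantelli and Lemma 2.1(a) show that almost surely, for large $i$,
$$g_{1/(4n_i)}(o)\le(C_1+4)K_is_i.$$

Let $R_i=192A_0(C_1+4)K_is_i$. Call $i$ *regular* if $a(R_i)\le3A_0R_i$. This property depends only on the chain. For large regular $i$, (9) gives $g_{1/(4n_i)}(o)\,\mathcal E(\chi_{R_i})\le1/4$. Lemma 2.1(c),(d) then give
$$\frac{q_{n_i}}{\deg o}\ge\frac1{64\,W(R_i)}.\tag{18}$$

Each index is irregular with probability at most $1/3$. By Markov's inequality, at least half the indices in $(m,2m]$ are regular with probability at least $1/3$. By the reverse Fatou lemma, this happens for infinitely many $m$ with probability at least $1/3$. On that event,
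$$\sum_{i\text{ regular}}i^{-1/2}=\infty.\tag{19}$$

Condition on a chain satisfying (19). The increments $W(R_i)-W(R_{i-1})$ are independent. For regular $i$, the increment is stochastically dominated by a sum of $b=\lfloor3A_0R_i\rfloor\le CK_is_i$ independent copies of $|T|$.

Fix a large constant $D$. By (8), all these copies are at most $v(Ds_i)$ with probability at least
$$e^{-Cb/(Ds_i)}\ge e^{-K_i/4}=i^{-1/2}.$$
Given this event, Lemma 3.1(b) and (3) bound the mean of their sum by $Cb\,v(Ds_i)/(Ds_i)\le C'K_iv(s_i)$. Hence, for large regular $i$,
$$W(R_i)-W(R_{i-1})\le2C'K_iv(s_i)$$
with conditional probability at least $i^{-1/2}/2$. By the second Borel–Cantelli lemma, this holds for infinitely many regular $i$.

Finally, without conditioning, Lemmas 3.1(b) and 3.2(a) give
$$\mathbb P\big(W(R_{i-1})>v(s_i)\big)\le\frac{\mathbb Ea(R_{i-1})\;\mathbb E[|T|\wedge v(s_i)]}{v(s_i)}\le\frac{CR_{i-1}}{s_i}.$$
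This is summable. So with probability at least $1/3$ we have $W(R_i)\le CK_iv(s_i)$ for infinitely many regular $i$. Now apply (18). ∎

## 6. Exceptionally small return probabilities

Assume (G) throughout this section.

**Lemma 6.1.** There are constants $b_0\ge2$, $C_2$ and $c$ with the following property. For each integer $b\ge b_0$, there is a stopping time for the exploration of $T$ at which, with probability at least $c/b$, the stack contains $b$ vertices within distance $C_2b$ of the root.

*Proof.* Let $\sigma$ be the first time that $S_i=0$ or $S_i\ge b$. For $0<u<1$ and $i<\sigma$, the conditional mean increment of $(1-u)^{S_i}$ is $\psi(u)(1-u)^{S_i-1}$. Therefore
$$u-\mathbb E\big[1-(1-u)^{S_\sigma}\big]=\psi(u)\,\mathbb E\sum_{i<\sigma}(1-u)^{S_i-1}.\tag{20}$$
Taking $u=1/b$ gives $\mathbb E\sigma\le e\,v(b)/b$.

Let $D=\beta^3$, with $\beta$ from (G). Then $v(Db)\ge8Dv(b)$ for large $b$. Taking $u=1/(Db)$ in (20) gives
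$$\mathbb P(S_\sigma\ge b)\ge\frac1{Db}-\frac{\mathbb E\sigma}{v(Db)}\ge\frac1{2Db}.$$
By (7), the tree has a vertex of generation greater than $4Db/\pi_0$ with probability at most $1/(4Db)$. If it has no such vertex and $S_\sigma\ge b$, then (6) places the bottom $b$ vertices of the stack within distance $(4D/\pi_0+1)b$ of the root. ∎

The distances of the stack vertices from the root are determined by the exploration so far. Thus, on the event in Lemma 6.1, we can choose $b$ such vertices, and their bushes are conditionally independent copies of $T$.

**Lemma 6.2.** Let $r$ be large, $\lambda=1/(rv(r))$, and $g(T)=g^T_\lambda(\text{root})$. For $1\le K\le r^{1/3}$,
$$\mathbb P\big(g(T)\le Cr/K\big)\ge e^{-CK}/r.$$

*Proof.* Put $b_j=\lceil4^{-j}r\rceil$. We construct numbers $\gamma_j$ and $\varepsilon_j\le1/2$ such that
$$\mathbb P(g(T)\le\gamma_j)\ge\varepsilon_j/r.\tag{21}$$

For $j=0$, apply Lemma 6.1 with $b=\lceil r\rceil$, and then Lemma 3.1(c) with $s=r$. With probability at least $c/r$, a ball of radius $Cr$ about the root has at least $v(r)/8$ vertices. Lemma 2.1(a) gives (21) with $\gamma_0=Cr$ and a constant $\varepsilon_0$.

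Suppose (21) holds for $j$, and that $4^{-j}r$ exceeds the threshold in Lemma 6.1. With probability at least $c/b_j$, that lemma supplies $b_j$ independent bushes rooted within distance $2C_24^{-j}r$ of the root.

Since $b_j\ge2$ and $b_j\varepsilon_j/r\le1$, at least two of these bushes satisfy $g\le\gamma_j$ with conditional probability at least $c(b_j\varepsilon_j/r)^2$. These two bushes are edge-disjoint from each other and from the geodesics leading to their roots. Lemma 2.1(e) therefore gives (21) for $j+1$, with
$$\gamma_{j+1}=\tfrac12\gamma_j+2C_24^{-j}r,\qquad\varepsilon_{j+1}=c_14^{-j}\varepsilon_j^2,$$
for a constant $c_1\in(0,1]$.

Solving these recursions gives
$$2^j\gamma_j\le\gamma_0+8C_2r,\qquad2^{-j}\log\frac1{\varepsilon_j}\le\log\frac1{\varepsilon_0}+\sum_{l\ge0}2^{-l-1}\log\frac{4^l}{c_1}\le C.$$
Choose $j$ with $K\le2^j<2K$. The construction reaches this $j$ when $r$ is large, because $4^{-j}r\ge r^{1/3}/4$. ∎

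**Proposition 6.3.** Almost surely, $\liminf\ell_nq_n/h(n)<\infty$.

*Proof.* List the open vertices of the chain as $y_1,y_2,\dots$ in order of distance from $o$, breaking ties by a rule depending only on the chain. Their bushes $T_1,T_2,\dots$ are i.i.d. By Lemma 3.2(b) and Borel–Cantelli, almost surely $d(o,y_j)\le Cj$ for large $j$.

Let $n_i=\lceil e^{i^2}\rceil$, $r_i=\rho(n_i)$ and $K_i=\varepsilon\log i$, where $\varepsilon>0$ is a small constant. The intervals $I_i=(r_i/K_i,\,2r_i/K_i]$ are disjoint for large $i$. So the events
$$E_i=\big\{g^{T_j}_{1/n_i}(y_j)\le Cr_i/K_i\text{ for some }j\in I_i\big\}$$
are independent for large $i$. Lemma 6.2 gives $\mathbb P(E_i)\ge ce^{-CK_i}/K_i$. If $\varepsilon$ is small, these probabilities have infinite sum, so infinitely many $E_i$ occur.

On $E_i$, for large $i$, Lemma 2.1(e) with $l=1$ gives $g_{1/n_i}(o)\le Cr_i/K_i$. By Lemma 2.1(b), $q_{n_i}/\deg o\le Ch(n_i)/K_i$. Since $K_i\asymp\ell_{n_i}$, the proposition follows. ∎

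## 7. A zero–one law and the proof of Theorem B

Put $\kappa(G)=2$ if $G$ is bipartite and $\kappa(G)=1$ otherwise.

**Lemma 7.1.** Let $G$ be the union of a finite connected graph $F$ and an infinite, connected, locally finite graph $G'$, sharing exactly one vertex $z$. For $o\in F$,
$$\frac{p^G_{2n}(o,o)}{\kappa(G)\deg_Go}-\frac{p^{G'}_{2n}(z,z)}{\kappa(G')\deg_{G'}z}=O(1/n).$$
The implied constant may depend on the graphs.

*Proof.* Let $\Gamma_t(x,y)=e^{t\Delta}(x,y)/\deg y$ be the continuous-time heat kernel of $G$.

*Reduction to continuous time.* Let $\nu$ be the spectral measure of $P$ at $o$. Then
$$p_{2n}(o,o)=\int y^{2n}\,\nu(dy),\qquad\deg(o)\,\Gamma_t(o,o)=\int e^{-t(1-y)}\,\nu(dy).$$
Uniformly on $[-1,1]$ we have $y^{2n}\mathbf 1_{\{y>0\}}=e^{-2n(1-y)}+O(1/n)$.

If $G$ is bipartite, $\nu$ is symmetric. Otherwise, an alternating sum along a closed walk of odd length through $o$ gives
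$$u(o)^2\le C_G\sum_{\text{edges }xy}(u(x)+u(y))^2=C_G\langle u,(I+P)u\rangle .$$
By the variational formula for the resolvent, $\int(1+y)^{-1}\nu(dy)<\infty$. Hence $\int_{y<0}y^{2n}\nu(dy)=O(1/n)$. In both cases,
$$\frac{p_{2n}(o,o)}{\kappa(G)\deg o}=\Gamma_{2n}(o,o)+O(1/n).$$
The same argument applies to $G'$ at $z$. Writing $f(t)=\Gamma_t^{G'}(z,z)$, it remains to prove that $\Gamma_t(o,o)=f(t)+O(1/t)$.

*General bounds.* On any infinite connected graph, $|B(x,R)|\ge R$. The inequality $e^{-ts}\le(1+ts)^{-1}$ and Lemma 2.1(a) give $\Gamma_t(x,x)\le g_{1/t}(x)/t\le2t^{-1/2}$. The spectral theorem and Cauchy–Schwarz then give
$$\Gamma_t(x,y)\le C(1+t)^{-1/2},\qquad|\partial_t\Gamma_t(x,y)|\le C(1+t)^{-3/2}.\tag{22}$$

The walk from $o$ stays in $F$ until it hits $z$, which takes finite mean time. Optional stopping and (22) give $\Gamma_t(y,o)-\Gamma_t(y,z)=O(t^{-3/2})$ for $y\in\{o,z\}$. By symmetry,
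$$\Gamma_t(o,o)=\Gamma_t(z,z)+O(t^{-3/2}).$$

*Removing $F$.* Put
$$u_t=\Gamma_t(z,\cdot),\qquad m(t)=\sum_{x\in F}\deg_F(x)u_t(x),\qquad e_z=\mathbf 1_z/\deg_{G'}z.$$
Multiply the heat equation by $\deg_Gx$ and sum over $x\in F$. The contributions of the edges of $F$ cancel. It follows that the restriction of $u_t$ to $G'$ satisfies
$$\partial_tu_t=\Delta_{G'}u_t-m'(t)e_z,\qquad u_0=(1-m(0))e_z.$$
Duhamel's formula gives
$$u_t(z)=(1-m(0))f(t)-\int_0^tm'(s)f(t-s)\,ds.$$
Integrating by parts on $[0,t/2]$, we obtain
$$f(t)-u_t(z)=m(t/2)f(t/2)+\int_0^{t/2}m(s)f'(t-s)\,ds+\int_{t/2}^tm'(s)f(t-s)\,ds.$$
By (22), applied to $G$ and $G'$, each term is $O(1/t)$. ∎

**Proof of Theorem B.** The number $\kappa(\mathcal L)$ is almost surely constant. It is 2 if a bead is almost surely bipartite, and 1 otherwise.

Apply Lemma 7.1 with $F=\omega_1$. Deleting the first bead changes $q_n/\deg o$ by $O(1/n)$. By (4), this error is negligible compared with both $H(n,\ell_n)$ and $h(n)/\ell_n$. The upper and lower limits in Theorem B are therefore almost surely invariant under the shift of the i.i.d. sequence $(\omega_i)$. By ergodicity they are constants in $[0,\infty]$.

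By (17), $c_+<\infty$ and $c_->0$. Proposition 5.1 gives $c_+>0$. Under (G), Proposition 6.3 gives $c_-<\infty$. ∎

## 8. Proof of Theorem C

Assume $\mathbb E\hat\xi=\mathbb E\xi^2<\infty$. Then $v(r)\sim2r^2/\operatorname{Var}\xi$. So (G) holds, $h(n)\sim cn^{-2/3}$, and $H(n,\ell_n)\sim cn^{-2/3}\ell_n^{1/3}$.

In the definitions of bushes, beads and the chain, replace each cycle by the star joining the parent to its children. The concatenation of the beads is then $\mathcal T$. We check each place where the cycles or the degree bound were used.

**Geometric estimates.** Distance from the root now equals generation. So (6) holds, and the proofs of Lemmas 3.1 and 6.1 apply unchanged.

For Lemma 3.2, we have $a(R)=1+\sum_{i\le R}k_i$, which has mean at most $CR$. The number of open vertices in $B(o,R)$ is $\sum_{i\le R}(k_i-1)$, which is at least the binomial count used before. Finally, $d(x_0,x_w)=w>r$ if $A$ is large. Thus Lemma 3.2 holds, and Lemma 3.3 follows as before.

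The degree bound was used in (9) and (11). Every edge meeting the support of $\chi_R$ lies in the subtree $\{x:d(o,\bar x)\le R\}$, and only chain edges contribute to its energy. In the setting of (11), every edge meeting the support lies in $B(o,r)$. Since a finite tree has fewer edges than vertices, (9) and (11) remain true.

Consequently the proofs of (1), Lemma 4.1(b), Propositions 5.1 and 6.3, and the zero–one law all apply, with $\bar q_n$ in place of $q_n/\deg o$. It remains to prove that almost surely
$$\bar q_n\ge c\,n^{-2/3}/\ell_n\quad\text{for all large }n.\tag{23}$$

**Replacing barriers.** Call a vertex *heavy* if it has more than $r$ children. Redefine a vertex to be *screened* if its parent is heavy. Leave the definitions of good and kept vertices unchanged. Fact 1 of Section 4.2 still holds.

In Step 1 of Proposition 4.3, examine all children if $k\le r$ and none otherwise. Unexamined children are screened, and the final bound in (13) follows directly from (12). Steps 2–4 are unchanged, so
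$$\mathbb E\exp\big(cN(\mathcal T)/r^2\big)\le C.\tag{24}$$

Lemma 4.2 holds for every tree with no kept heavy vertex. Indeed, induction on the generation shows that all vertices within distance $r$ of the root are then kept. This handles a good root. If the root is not good, then no child is screened, and the subtrees of the children have no kept heavy vertex. Put $\phi=1$ on the root star, which contributes $2k$ to $\|\phi\|^2$, and conclude by induction as before.

**Excluding kept heavy vertices.** The ancestral line of a kept vertex contains no complete block in $\mathcal G$. By (16), a bush therefore has a kept heavy vertex with probability at most
$$\mathbb P(\xi>r)\sum_{l\ge0}(1-\eta)^{\lfloor l/w\rfloor}=\frac w\eta\,\mathbb P(\xi>r).$$

In $\mathcal T$, the vertex $x_l$, or a vertex in a bush of $\omega_{l+1}$, can be kept only if none of the first $\lfloor l/w\rfloor$ blocks lies in $\mathcal G$. This event is independent of $\omega_{l+1}$. Summing over $l$ and using fact 1, we find that $\mathcal T$ has a kept heavy vertex with probability at most
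$$\frac w\eta\Big(\mathbb P(\hat\xi>r)+\mathbb E\hat\xi\cdot\frac w\eta\,\mathbb P(\xi>r)\Big)\le Cr\,\mathbb P(\hat\xi>r).$$
Here we used $w\le Cr$ and $r\,\mathbb P(\xi>r)\le\mathbb P(\hat\xi>r)$. The bound is summable along $r=2^i$, because $\mathbb E\hat\xi<\infty$.

By Borel–Cantelli and (24), almost surely, for all large $i$ and $r=2^i$, there is no kept heavy vertex and
$$M(\mathcal T)\le32N(\mathcal T)\le Cr^2\log i.$$
Given a large $n$, take the least $r=2^i$ with $rv(r)\ge4\Lambda n$. Then $r\asymp n^{1/3}$, and Lemma 2.1(c) gives $\bar q_n\ge1/(4M(\mathcal T))$. This proves (23), and with it Theorem C. ∎
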